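\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\QMAE}{\mathsf{QMA_{EXP}}}

\title{The Complexity of Operator-Twisted XXC Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The XXC models are considered with their twist parameters replaced by an
arbitrary invertible operator. The transfer matrix is reduced, on the whole
Hilbert space, to twisted six-vertex transfer matrices. For the original
models all the twists are found, with their multiplicities. In general the
spectrum is proved to be intractable. For one fixed XXC $R$-matrix,
estimating the ground state energy is $\NEXP$-hard. With a conserved diagonal
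interaction it is $\QMAE$-complete. Yang-Baxter integrable chains are thus as
hard as arbitrary translation invariant chains.
\end{abstract}

\section{Introduction}

The XXC models of Maassarani \cite{xxc} are multi-state versions of the XXZ
chain which deform the $su(n)$ XX models \cite{mm,ff}. Their states are split
into two sets, and neighboring states from different sets are exchanged with
a scalar twist. The models are integrable, and for equal twists a family of
eigenvectors was built by algebraic Bethe Ansatz \cite{xxc,am}. Pozsgay
\cite{poz} recently showed, for the isotropic model with two states in each
set, that the exchange can carry an arbitrary unitary gate. He reduced the
hamiltonian to XXX chains twisted by the eigenvalues of a holonomy, and
observed Wigner-Dyson statistics numerically in some sectors. This raises the
question of how far such models can be solved. For general translation
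invariant chains the answer is due to Gottesman and Irani \cite{gi}. Fix a
nearest-neighbor interaction, a function $a$ and an exponent $b$. The {\it
ground state problem} is to decide, given the length $M$ in binary, whether
the lowest energy is at most $a(M)$ or at least $a(M)+M^{-b}$. They found an
interaction for which this problem is $\QMAE$-complete. Here $\NEXP$ and
$\QMAE$ are the classes of problems whose positive instances have a classical,
respectively quantum, proof which can be checked in exponential time. To my
knowledge no such hardness result was known for a chain obtained from the
Yang-Baxter equation.

This paper shows that integrability does not lower the complexity. The
$R$-matrix is first given for any anisotropy, any dimensions and any
invertible twist operator. The inhomogeneous transfer matrix is then reduced
to six-vertex form. This extends the reduction of \cite{poz} and supplies the
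eigenvalues which the Ansatz of \cite{xxc} does not reach. The two main
results follow. The ground state problem is $\NEXP$-hard for an $R$-matrix of
exactly the XXC form (section 4). It is $\QMAE$-complete for a regular,
unitary $R$-matrix of difference form, and also at every real algebraic
anisotropy if a magnetic field is allowed (section 5). Some remarks close the
paper.

\section{The operator-twisted XXC models}

Let $\bC^n=A\oplus B$ be an orthogonal decomposition into spaces of dimensions
$n_1,n_2\geq 1$, and let $X:A\ot B\to B\ot A$ be any invertible linear map.
Define $P^{(3)}$ to be $X$ on $A\ot B$, $X^{-1}$ on $B\ot A$, and zero on
$A\ot A$ and $B\ot B$. With $P^{(1)}=(P^{(3)})^2$ and $P^{(2)}=\bI-P^{(1)}$, set
\begin{equation}\label{R}
\check R(\la)=P^{(1)}\sin\ga+P^{(2)}\sin(\ga-\la)+P^{(3)}\sin\la ,
\qquad \sin\ga\neq 0 .
\end{equation}
The models of \cite{xxc} have
$X|a\rangle|\beta\rangle=x_{a\beta}|\beta\rangle|a\rangle$. Rational limits
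are taken as in \cite{xxc}.

The matrix (\ref{R}) satisfies the Yang-Baxter equation
\begin{equation}\label{ybe}
\check R_{12}(\la)\check R_{23}(\la+\mu)\check R_{12}(\mu)=
\check R_{23}(\mu)\check R_{12}(\la+\mu)\check R_{23}(\la)
\end{equation}
for every $X$. The proof uses the change of basis of \cite{poz}, where it is
traced to Kumar. A similar one occurs in the space-time circuit-to-hamiltonian
construction \cite{bt,gtv}.

A {\it pattern} $\sigma$ is a word in the letters $A,B$, and $V_\sigma$ is the
corresponding tensor product. If $\sigma$ has $q$ letters $A$ and $p$ letters
$B$, let
\begin{equation}
G_\sigma:V_\sigma\to F_p\equiv A^{\ot q}\ot B^{\ot p}
\end{equation}
be obtained by applying $X^{-1}$ to adjacent pairs $BA$ until none is left.
Two such pairs in one pattern are disjoint, so the two moves commute. By
induction on the number of inversions, $G_\sigma$ does not depend on the order
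of the moves. Let $G$ send $v\in V_\sigma$ to $|\sigma\rangle\ot G_\sigma v$.
On an open chain $GP^{(3)}_{jj+1}G^{-1}$ exchanges two unequal letters of the
pattern and acts trivially on $F_p$. Hence $G\check R_{jj+1}G^{-1}$ is the
six-vertex matrix acting on patterns, and a chain of three sites gives
(\ref{ybe}). Likewise $\check R(0)=\bI\sin\ga$ and
$\check R(\la)\check R(-\la)=\bI\sin(\ga+\la)\sin(\ga-\la)$.

A conserved interaction can be included. Let $g$ be a real two-site operator,
diagonal in a product basis adapted to $A\oplus B$, such that every $g_{jj+1}$
commutes with every $P^{(3)}_{kk+1}$. Then
\begin{equation}\label{Rg}
\check R^g(\la)=e^{-\la g/\sin\ga}\,\check R(\la)
\end{equation}
is again a regular and unitary solution of (\ref{ybe}), because both sides
acquire the same factor $\exp(-(\la+\mu)(g_{12}+g_{23})/\sin\ga)$.

On a ring of $M\geq3$ sites let
$L_{0j}={\cal P}_{0j}\check R^g_{0j}(\la-\mu_j)$, where ${\cal P}$ is the
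permutation, and $\tau(\la)={\rm Tr}_0\,L_{0M}\cdots L_{01}$. These transfer
matrices commute by (\ref{ybe}) \cite{fadd}. For $\mu_j=0$ their logarithmic
derivatives are local, and the first one is
\begin{equation}\label{H}
H=-\sin\ga\,\frac{d\ln\tau}{d\la}\Big|_{\la=0}
=\sum_{j=1}^M\Big(-P^{(3)}_{jj+1}-\Delta P^{(2)}_{jj+1}+g_{jj+1}\Big),
\qquad\Delta=-\cos\ga .
\end{equation}
It is hermitian when $X$ is unitary and $\Delta$ is real. The values
$\Delta=\pm1$ come from the rational limits. The number $p$ of sites in $B$
commutes with $\tau(\la)$, so a magnetic field $hp$ can be added, as in
\cite{xxc}.

\section{Algebraic Bethe Ansatz}

Take $g=0$ for now, fix $p$, and put $q=M-p$. Let $t_A(\la)$ and $t_B(\la)$ be
the diagonal elements of the six-vertex monodromy matrix ($n_1=n_2=1$, $X=1$)
with the same inhomogeneities. Then
\begin{equation}\label{red}
G\,\tau(\la)\,G^{-1}=t_A(\la)\ot W_A+t_B(\la)\ot W_B ,
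\end{equation}
where $W_A$ and $W_B$ are commuting operators on $F_p$ which depend only on $X$:
\begin{equation}\label{W}
W_A=\sum_{e\in A}(\bI\ot\langle e|)\,G^{-1}_{A^qB^pA}\,(|e\rangle\ot\bI),\qquad
W_B=\sum_{e\in B}(\bI\ot\langle e|)\,G_{BA^qB^p}\,(|e\rangle\ot\bI).
\end{equation}
The sums run over orthonormal bases.

To prove this, move all the permutations in the monodromy matrix to the left:
\begin{equation}
\tau(\la)=\sum_e(\bI\ot\langle e|)\,\check R_{M-1\,M}(\la-\mu_M)\cdots
\check R_{01}(\la-\mu_1)\,(|e\rangle\ot\bI).
\end{equation}
The product acts on an open chain of $M+1$ sites, where $G$ turns it into the
six-vertex product. A term with $e\in A$ maps a pattern $A\sigma$ to a pattern
$\sigma'A$. One has $G_{A\sigma}=\bI\ot G_\sigma$ and
$G_{\sigma'A}=G_{A^qB^pA}(G_{\sigma'}\ot\bI)$, so these terms add up to
$(t_A)_{\sigma'\sigma}\,G_{\sigma'}^{-1}W_AG_\sigma$. For $e\in B$ one uses
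$G_{B\sigma}=G_{BA^qB^p}(\bI\ot G_\sigma)$ and
$G_{\sigma'B}=G_{\sigma'}\ot\bI$. This gives (\ref{red}).

At $\la=\mu_j=0$, equation (\ref{red}) says that the unit shift $S$ shifts the
pattern and acts on $F_p$ by $W_A$ or $W_B$, according to the last letter. For
$0<p<M$ both operators are therefore invertible. Applying
$S^2P^{(3)}_{M-1\,M}=P^{(3)}_{12}S^2$ to a pattern ending in $AB$ gives
$W_BW_A=W_AW_B$. For $p=0$ or $M$ one of the two operators is $S$. The other
commutes with it because the homogeneous transfer matrix does.

In a basis where $W_A$ and $W_B$ are both triangular, (\ref{red}) is block
triangular. Its diagonal blocks are the twisted six-vertex transfer matrices
$w_At_A+w_Bt_B$, one for each joint eigenvalue $(w_A,w_B)$ counted with
multiplicity. For unitary $X$ and $0<p<M$ it is their direct sum. The usual
Bethe vectors \cite{fadd} of a block have the eigenvalues
\begin{equation}\label{eig}
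\Lambda(\la)=w_A\prod_{j=1}^M\sin(\ga-\la+\mu_j)\prod_{k=1}^pf(\la_k-\la)
+w_B\prod_{j=1}^M\sin(\la-\mu_j)\prod_{k=1}^pf(\la-\la_k),
\end{equation}
where $f(\la)=\sin(\ga-\la)/\sin\la$ and
\begin{equation}
w_A\prod_{j=1}^Mf(\la_k-\mu_j)=w_B\prod_{l\neq k}
\frac{f(\la_k-\la_l)}{f(\la_l-\la_k)},\qquad k=1,\dots,p .
\end{equation}
Completeness of the six-vertex Bethe vectors is not used anywhere below.

For scalar twists $x_{a\beta}$ and $0<p<M$ all the blocks can be listed. A
basis of $F_p$ consists of the pairs of words $a_1\dots a_q$ and
$\beta_1\dots\beta_p$. The operator $W_A$ rotates the first word, with a
factor $\prod_lx_{a_q\beta_l}$. The operator $W_B$ rotates the second, with a
factor $\prod_kx^{-1}_{a_k\beta_p}$. If the two words have smallest cyclic
periods $q'$ and $p'$, their rotations span a space of dimension $q'p'$. Each
solution of
\begin{equation}\label{neck}
w_A^{q'}=\prod_{k=1}^{q'}\prod_{l=1}^{p}x_{a_k\beta_l},\qquad
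w_B^{p'}=\prod_{k=1}^{q}\prod_{l=1}^{p'}x^{-1}_{a_k\beta_l}
\end{equation}
occurs exactly once in this space. For equal twists and a constant first word,
(\ref{eig}) is the eigenvalue of \cite{xxc}. The blocks in which neither word
is constant are not reached by the Ansatz used there.

Now let $X$ be unitary and $0<p<M$. The closing bond is
$P^{(3)}_{M1}=SP^{(3)}_{M-1\,M}S^{-1}$, so its move $AB\to BA$ acts on $F_p$
by the holonomy
\begin{equation}
W=W_AW_B^{-1}.
\end{equation}
All other bonds act trivially on $F_p$. Thus $H$ is a direct sum of XXZ
hamiltonians twisted by the eigenvalues $e^{\ii\phi}$ of $W$.

Call {\it round} a sequence of moves $AB\to BA$ which uses each bond of the
ring exactly once, bond $j$ being $(j,j+1)$. An example is the sequence of
bonds $q,q-1,\dots,1,q+1,\dots,M$ applied to $A^qB^p$. A round restores the
pattern, and the product of the operators $X$ along it is conjugate to $W$.

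All this also holds for $g\neq0$ inside each joint eigenspace of the
$g_{jj+1}$, where $\sum_jg_{jj+1}$ is a constant. Indeed such an eigenspace is
the sum of its intersections with the $V_\sigma$, and the moves preserve it.

For a unitary operator $U$, let $\delta(U)\in[0,\pi]$ be the smallest $|\phi|$
such that $e^{\ii\phi}$ is an eigenvalue. At $\Delta=0$ the twisted chain
consists of $p$ free fermions \cite{lsm}, with energies
$-2\cos((2\pi m+\phi)/M)$ and $m\in\bZ+\frac{p-1}{2}$. Filling the $p$ lowest
levels shows that the lowest energy of the sector, apart from the constant due
to $g$, is
\begin{equation}\label{xx}
-2\,\frac{\sin(\pi p/M)}{\sin(\pi/M)}\,\cos\frac{\delta(W)}{M}.
\end{equation}
For $p=0$ and $p=M$ it is zero.

\section{Ground states and tilings}

Let $E_0(M)$ denote the lowest energy on the whole Hilbert space. The first
main result concerns the matrix (\ref{R}), with no extra interaction and no
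field.

\medskip
\noindent{\bf (I)} {\it There is a fixed unitary $X$ such that, for
$\ga=\pi/2$ and $g=0$, it is $\NEXP$-hard to decide, given an even $M$ in
binary, whether}
\begin{equation}\label{I}
E_0(M)=-\frac{2}{\sin(\pi/M)}\qquad\mbox{or}\qquad
E_0(M)\geq-\frac{2}{\sin(\pi/M)}+M^{-7}.
\end{equation}

Put $M=2N$. For $p\neq N$ one has $\sin(\pi p/M)\leq\cos(\pi/M)$. By
(\ref{xx}) the minimum is therefore reached at $p=N$:
\begin{equation}\label{half}
E_0(M)=-2\cos(\delta(W)/M)/\sin(\pi/M).
\end{equation}
The proof encodes a tiling problem in $\delta(W)$, and then shows that this
tiling problem is hard.

Let ${\cal T}$ be a finite set of tiles. Let ${\cal R}_1$ and ${\cal R}_2$ be
the sets of allowed horizontal and vertical pairs, and ${\cal R}_0$ the set of
equal pairs. Give both $A$ and $B$ a basis $|t,c\rangle$, with $t\in{\cal T}$
and a color $c=(c_0,c_1,c_2)\in\bZ_3^3$. A bond with colors $c,c'$ is called
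$r$-{\it marked} if $c'_r\neq c_r+1$. Set
\begin{equation}
X\,|t,c\rangle_A|t',c'\rangle_B=z^\nu\,|t',c\rangle_B|t,c'\rangle_A ,
\qquad z=e^{2\pi\ii\sqrt2}.
\end{equation}
Here $\nu=1$ if, for some $r$, the bond is $r$-marked and
$(t,t')\notin{\cal R}_r$. Otherwise $\nu=0$. The tiles move and the colors
stay in place.

Start from the pattern $(AB)^N$, with tiles $t_k$ at site $2k+1$ and $t'_k$ at
site $2k+2$, $k\in\bZ_N$. Use the round made of all odd bonds followed by all
even bonds. It moves the $t_k$ two sites to the right and the $t'_k$ two sites
to the left. After $N$ rounds the configuration is restored, and bond $j$ has
exchanged each pair $(t_k,t'_{j-1-k})$ exactly once. In this basis $W^N$ is
thus diagonal with entries $z^\kappa$, where $\kappa$ is the sum of all the
exponents $\nu$, and $0\leq\kappa\leq2N^2$.

Suppose that $3$ does not divide $N$. Then some configuration has $\kappa=0$
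if and only if there are tiles $t_k$ and shifts $d_1,d_2\in\bZ_N$ such that
\begin{equation}\label{star}
(t_k,t_{k+d_1})\in{\cal R}_1,\qquad(t_k,t_{k+d_2})\in{\cal R}_2
\qquad\mbox{for all }k\in\bZ_N .
\end{equation}
Indeed, for each $r$ some bond $j_r$ has to be $r$-marked. If $\kappa=0$, bond
$j_0$ gives $t'_{j_0-1-k}=t_k$, and the other two give (\ref{star}) with
$d_r=j_0-j_r$. Conversely, the colors can be chosen so that one prescribed
bond $j_r$ is the only $r$-marked one, and the same formulas give a
configuration with $\kappa=0$.

If $\kappa=0$, no phase occurs along the orbit of the configuration. The sum
over this orbit is fixed by $W$, so $\delta(W)=0$. If $\kappa\geq1$ and $m$ is
the integer nearest to $\kappa\sqrt2$, then
$|\kappa\sqrt2-m|\geq1/(\kappa\sqrt2+m)\geq1/(4\kappa)$. When (\ref{star}) has
no solution this gives $N\delta(W)\geq2\pi/(8N^2)$, that is,
$\delta(W)\geq2\pi/M^3$. Since $1-\cos y\geq2y^2/\pi^2$ for $|y|\leq\pi$, the
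energy (\ref{half}) is then raised by at least
$4\delta(W)^2/(\pi^3M)>M^{-7}$. So (\ref{I}) decides whether (\ref{star}) has a
solution.

It remains to choose the tiles. Fix a $\NEXP$-complete language which is
accepted in nondeterministic time $2^{O(m)}$ on words of length $m$. Such
languages exist by padding. A solution of (\ref{star}) lifts to all multiples
of $N$, so words have to be encoded by integers which do not divide each other.

Let $\rho_1,\rho_2,\dots$ be the primes $5,7,\dots$ and
$Q_m=3\rho_1\cdots\rho_m$. Let $0\leq b_m<Q_m$ be divisible by $\rho_m$ and
equal to $1$ modulo $Q_m/\rho_m$. For a binary word $\xi$ of length $m\geq1$,
read as an integer, put
\begin{equation}
s(\xi)=b_m+Q_m(8^m+\xi),\qquad N(\xi)=s(\xi)\,(s(\xi)+1).
\end{equation}
Encoding and decoding take polynomial time. The number $N(\xi)$ is divisible
by $\rho_m$, and equals $2$ modulo each of $3,\rho_1,\dots,\rho_{m-1}$. It
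follows that $N(\xi')$ divides $N(\xi)$ only if $\xi'=\xi$. A shorter $\xi'$
is excluded by these congruences, and a longer one by size. For equal lengths
the ratio is at most $(1+4^{-m})^2<2$.

Consider a one-tape nondeterministic machine which accepts an integer $s$ if
and only if $s=s(\xi)$ for a word $\xi$ of the language. As $s(\xi)\geq m!$, it
needs fewer than $s(\xi)$ steps and cells for all but finitely many words, and
these exceptions do not affect hardness. The tiles have four layers. The last
two are the standard ones \cite{gi}.
\begin{enumerate}
\item Some entire rows and columns are {\it frame lines}. A $\bZ_3$ counter
increases by one at each horizontal step, except on entering a frame column,
where it is reset. A second counter does the same vertically.
\item A diagonal signal leaves each crossing of frame lines towards the
north-east. The first frame cell it meets must lie on a frame column only,
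just below a crossing.
\item In each rectangle cut out by the frame, the rows carry the binary
expansions of $0,1,2,\dots$, starting from the bottom.
\item The rows of each rectangle, from the top down, carry a run of the machine
on the number in the top row. The run must stay in the rectangle and accept.
\end{enumerate}
These rules are local. Taking the allowed blocks of a fixed size as tiles turns
them into conditions ${\cal R}_1,{\cal R}_2$ on neighbors.

Let $N=N(\xi)$, which is not divisible by $3$. A solution of (\ref{star})
defines a tiling $(u,v)\mapsto t_{ud_1+vd_2}$ of $\bZ^2$. It is periodic under
the lattice $\Gamma$ of solutions of $ud_1+vd_2=0$ in $\bZ_N$. This lattice
contains $(N,0)$ and $(0,N)$, and its index divides $N$. The first layer
therefore contains frame rows and frame columns. By the second layer each
rectangle has height equal to its width plus one. Every width occurs with every
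height, so all rectangles have the same size $s\times(s+1)$. By the last two
layers $s=s(\xi')$ with $\xi'$ in the language. Finally
$\Gamma\subset s\bZ\times(s+1)\bZ$, so $N(\xi')$ divides $N(\xi)$. Hence
$\xi=\xi'$ is in the language.

Conversely, if $\xi$ is in the language, repeat one accepting rectangle with
$s=s(\xi)$ over the plane. The map $(u,v)\mapsto u(s+1)+vs$ is onto $\bZ_N$
with kernel $s\bZ\times(s+1)\bZ$. The tiling thus gives a solution of
(\ref{star}) with $d_1=s+1$ and $d_2=s$. This proves (I).

\section{Ground states and quantum proofs}

With the matrix (\ref{Rg}) the complexity can be determined exactly.

\medskip
\noindent{\bf (II)} {\it There is a fixed unitary $X$ with the following
property. For every real algebraic $\Delta$ there are a conserved interaction
$g$ and a field $h$, independent of $M$, such that the ground state problem of
$H+hp$ is $\QMAE$-complete. For $\Delta=0$ one can take $h=0$.}
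\medskip

The problem is in $\QMAE$ because the energy of a given state can be measured
to the required precision in time polynomial in $M$ \cite{ksv,gi}.

For hardness the following form of the theorem of Gottesman and Irani is used;
see the quantum construction of \cite{gi} and its restatement in \cite{ng}.
There is a constant $c$ such that, for every language in $\QMAE$ and every $k$,
one can find a finite-dimensional space $K$, positive semidefinite operators
$\Pi$ on $K\ot K$ and $\Pi_L,\Pi_R$ on $K$, with algebraic entries, and a
polynomial-time map $\xi\mapsto N$, with $N$ growing with the length of $\xi$,
such that the lowest eigenvalue $\varepsilon$ of
\begin{equation}\label{GI}
(\Pi_L)_1+\sum_{j=1}^{N-1}\Pi_{jj+1}+(\Pi_R)_N
\end{equation}
is $O(N^{-k})$ for positive instances and $\Omega(N^{-c})$ for negative ones.
The one-site terms enforce the two end markers of their construction. Take a
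complete language and $k=2c+14$. Replacing the three operators by the
projectors on their ranges changes $\varepsilon$ by a bounded factor, so assume
that they are projectors. The ring will have $M=2N-1$ sites.

Let $A$ and $B$ be two copies of the same space. In it a site carries a label
$(\ell,r)\in\{00,01,11\}$, a color `odd' or `even', a bit $s$, and a register
$K$. A site with label $01$ is said to hold a {\it pointer}. Put $n_j=0$ if
site $j$ is in $A$ and $n_j=1$ if it is in $B$. Bond $j$ is called
\begin{itemize}
\item {\it ordinary} if its two colors differ and $r_j=\ell_{j+1}$;
\item a {\it cut} if both colors are odd, $r_j=1$ and $\ell_{j+1}=0$;
\item {\it forbidden} otherwise.
\end{itemize}
The interaction $g$ equals $0$, $J$ and $2J$ in these three cases, with
$J=10+12|\Delta|$. A further $J$ is added if $s_j+s_{j+1}+n_{j+1}$ is even. The
pointer is a Feynman-Kitaev clock \cite{ksv}, and the use of an odd ring to
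force a defect is borrowed from \cite{gi}.

Next define a unitary gate $u$ on the labels and registers of bond $j$. On an
ordinary bond with $\ell_j=0$ and $r_{j+1}=1$, exactly one site holds a
pointer. Let $Y$ move it to the other site by flipping $r_j$ and $\ell_{j+1}$.
On such a bond set
\begin{equation}
u=\begin{cases}
Y(\bI-\Pi)+\ii\,\Pi&\mbox{if the color of site $j$ is odd,}\\
Y\,{\cal P}_K&\mbox{if it is even,}
\end{cases}
\end{equation}
where ${\cal P}_K$ exchanges the two registers. On a cut, $u$ applies
$\bI+(\ii-1)\Pi_R$ to site $j$ if that site holds a pointer, and
$\bI+(\ii-1)\Pi_L$ to site $j+1$ if that site holds one. In all other cases
$u=\bI$. The operator $X$ applies $u$ if $s_j=0$; it then flips $s_j$ in all
cases, and changes the pattern from $AB$ to $BA$.

This $X$ is unitary. It preserves the colors, the outer labels $\ell_j$ and
$r_{j+1}$, and the type of its own bond, so it preserves the type of every
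bond. It flips $s_j$, $n_j$ and $n_{j+1}$ together, so it preserves every
parity $s_k+s_{k+1}+n_{k+1}$. Thus $g$ is a conserved interaction and
(\ref{Rg}) solves the Yang-Baxter equation.

Since $M$ is odd, some bond has equal colors, and $\sum_jg_{jj+1}\geq J$. Call
a state {\it good} if equality holds. Otherwise the sum is at least $2J$. A
good state has one cut, which may be taken to be bond $M$, and all its other
bonds are ordinary. The labels then increase from $\ell_1=0$ to $r_M=1$, so
there is exactly one pointer. The $M$ sums $s_j+s_{j+1}+n_{j+1}$ are all odd.
This is possible exactly when $p$ is odd, and a pattern then allows two
complementary choices of the bits.

Consider the holonomy on the good states, for any odd $p<M$. A round flips
every bit once, so it exchanges the two choices. In two rounds the gate $u$ is
applied exactly once on every bond. The eigenvalues of $W$ are therefore the
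square roots, with both signs, of the eigenvalues of a product $U$ of the $M$
gates in some order. In particular $\delta(W)=\delta(U)/2$.

The operator $U$ acts on vectors $\psi=(\psi_1,\dots,\psi_M)$, where
$\psi_j\in K^{\ot M}$ is the component with the pointer at site $j$. In
$\psi_j$, undo the exchanges ${\cal P}_K$ on all even bonds to the left of site
$j$. The gate on a bond $j<M$ becomes
\begin{equation}
v_j:\ (\psi_j,\psi_{j+1})\mapsto
\big((\bI-\Pi_j)\psi_{j+1}+\ii\Pi_j\psi_j,\
(\bI-\Pi_j)\psi_j+\ii\Pi_j\psi_{j+1}\big).
\end{equation}
Here $\Pi_j=0$ for even $j$, while for odd $j$ it is $\Pi$ acting on the
registers $\max(1,j-1)$ and $j+1$. The gate on the cut is a product $v_0v_M$.
The factor $v_0$ multiplies $\psi_1$ by $\bI+(\ii-1)\Pi_0$, where $\Pi_0$ is
$\Pi_L$ on register $1$. The factor $v_M$ multiplies $\psi_M$ by
$\bI+(\ii-1)\Pi_M$, where $\Pi_M$ is $\Pi_R$ on register $M-1$. The sum
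$\sum_{j=0}^M\Pi_j$ is the hamiltonian (\ref{GI}) on the $N$ registers
$1,2,4,\dots,2N-2$.

The factors $v_j$ and $v_k$ commute for $|j-k|\geq2$. Their products in all
orders are therefore conjugate \cite[Ch.~V, \S6, Lemma~1]{bou}. So $\delta(U)$
does not depend on $p$, and one may take $U=U_eU_o$, where $U_e$ and $U_o$ are
the products over even and odd $j$. The main estimate is
\begin{equation}\label{est}
\frac{\varepsilon}{72M^5}\leq\delta(U)\leq\pi\sqrt\varepsilon .
\end{equation}

To prove it, note that factors of equal parity act on disjoint components and
have their eigenvalues among $1,-1,\ii$. Hence
\begin{equation}\label{spec}
U_e=\bI-2Q_e+(\ii-1)Z_e,\qquad U_o=\bI-2Q_o+(\ii-1)Z_o ,
\end{equation}
where the $Q$ and $Z$ are spectral projectors. On the components belonging to
$v_j$, the projector $Z$ acts as $\Pi_j$. The projector $Q$ sends
$(\psi_j,\psi_{j+1})$ to $(d_j,-d_j)$, where
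$d_j=\frac12(\bI-\Pi_j)(\psi_j-\psi_{j+1})$ and $d_0=d_M=0$.

For the upper bound, let $\chi$ be a normalized ground state of
$\sum_j\Pi_j$ and take $\psi_j=\chi/\sqrt M$. Then $Q_e\psi=Q_o\psi=0$ and
$\|Z_e\psi\|^2+\|Z_o\psi\|^2\leq2\varepsilon/M$. Thus
\[
\|(U-\bI)\psi\|\leq\sqrt2\,(\|Z_e\psi\|+\|Z_o\psi\|)\leq2\sqrt\varepsilon .
\]
So $U$ has an eigenvalue within $2\sqrt\varepsilon$ of $1$, and its phase is at
most $\pi\sqrt\varepsilon$ in absolute value.

For the lower bound, let $U\psi=e^{\ii\phi}\psi$ with $\|\psi\|=1$, and put
$\eta=|e^{\ii\phi}-1|\leq\min(2,|\phi|)$. Then
$\|(U_o-U_e^{-1})\psi\|=\eta$. Taking the imaginary part of the expectation
value of $U_o-U_e^{-1}$ gives
\begin{equation}\label{im}
\|Z_o\psi\|^2+\|Z_e\psi\|^2\leq\eta .
\end{equation}
This is why the phase $\ii$ was chosen: all violated terms contribute with the
same sign, although the $\Pi_j$ do not commute. In particular
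$\|\Pi_j\psi_j\|$ and $\|\Pi_j\psi_{j+1}\|$ are at most $\sqrt\eta$, whenever
the component exists. Equations (\ref{spec}) and (\ref{im}) also give
\[
2\|(Q_o-Q_e)\psi\|\leq\eta+2\sqrt\eta\leq4\sqrt\eta .
\]
Component $j$ of $(Q_o-Q_e)\psi$ is $\pm(d_{j-1}+d_j)$. Starting from $d_0=0$
and using the Cauchy-Schwarz inequality, $\|d_j\|\leq2\sqrt{M\eta}$. Hence
\[
\|\psi_j-\psi_{j+1}\|\leq2\|d_j\|+2\sqrt\eta\leq6\sqrt{M\eta},
\qquad
\|\Pi_j\psi_l\|\leq6M\sqrt{M\eta}\quad\mbox{for all }j,l .
\]
Choose $l$ with $\|\psi_l\|^2\geq1/M$. Then
$\varepsilon/M\leq\sum_{j=0}^M\|\Pi_j\psi_l\|^2\leq72M^4\eta$, which proves
(\ref{est}).

The ground state energy can now be computed. Write $\delta=\delta(U)/2$, and
first take $\Delta=h=0$. One of the numbers $p=(M\pm1)/2$ is odd, so by
(\ref{xx}) the lowest good energy is
\begin{equation}\label{e1}
E_0(M)=J-\frac{\cos(\delta/M)}{\sin(\pi/2M)}\leq J+1-\frac{1}{\sin(\pi/2M)} .
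\end{equation}
All other states have energy at least $2J-1/\sin(\pi/2M)$, so this is the
ground state energy.

For general $\Delta$ take $h=5+6|\Delta|$. From $P^{(3)}\leq P^{(1)}$ and
$\sum_jP^{(1)}_{jj+1}\leq2p$ one finds
\begin{equation}\label{low}
H+hp+\Delta M\geq\sum_jg_{jj+1}+(3+4|\Delta|)\,p .
\end{equation}
The good states with $p=1$ describe one particle on a twisted ring. Their
lowest energy is
\begin{equation}\label{e2}
E_0(M)=-\Delta M+J+h+2\Delta-2\cos(\delta/M)\leq-\Delta M+J+5+8|\Delta| .
\end{equation}
By (\ref{low}), the good states with $p\geq3$ and the states which are not good
have energy at least $-\Delta M+J+9+12|\Delta|$. So (\ref{e2}) is the ground
state energy.

In both cases $E_0(M)=e(M)+\omega\,(1-\cos(\delta/M))$, with an explicit
function $e(M)$ and $2\leq\omega\leq M$. By (\ref{est}), the difference
$E_0(M)-e(M)$ is $O(\varepsilon)=O(M^{-2c-14})$ for positive instances. It is
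$\Omega(\varepsilon^2M^{-12})=\Omega(M^{-2c-12})$ for negative ones. With
$b=2c+13$ and $a(M)=e(M)+M^{-b}$, the ground state problem separates the two
cases for all but finitely many instances. This proves (II).

It follows that no classical algorithm finds the energy of model (I), to the
stated precision, in time polynomial in $M$, unless $\mathsf{EXP}=\NEXP$. No
quantum algorithm does so for model (II), unless $\mathsf{BQEXP}=\QMAE$. Under
these assumptions there can be no general and efficient method, of Bethe type
or otherwise, which leads from a regular $R$-matrix to the finite-size ground
state energy.

The hardness lies entirely in the finite-size corrections. After the change of
basis the holonomy sits on a single bond, so for $g=0$ the energy per site
tends to that of the XXZ chain. For the original models the corrections are
controlled by (\ref{neck}). If $x_{a\beta}=1$, $n\geq3$ and $p=q=N$, the
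eigenvalues of $W$ are all the $N^{\rm th}$ roots of unity. At $\ga=\pi/2$ the
ground state energy is then that of the XX chain. Above it lie levels at
distances $\phi^2/(\pi M)+O(M^{-3})$, with $\phi\in2\pi\bZ/N$ and
$|\phi|\leq\pi$. After multiplication by $M$ they become dense in an interval,
which confirms at this point the denser spectrum suggested in \cite{xxc}.

Finally, the dimensions $n$ in (I) and (II) are large, and no attempt was made
to reduce them. Result (I) is proved only at $\ga=\pi/2$. Its extension to
other values, and the removal of $g$ or of the field from (II), remain open.

\end{document}
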